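\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,bm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{result}{Result}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\dd}{\mathrm{d}}

\title{A Short Proof of Privacy for Posterior Sampling\\ under Contamination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A draw from a Bayesian posterior is random, and this randomness can protect the
individuals in a dataset. Hu, Aslett, Dai, Pollock and Roberts showed that, once
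the data have been passed through Huber's contamination model, such a draw is
$(\epsilon,\delta)$-differentially private outside an exponentially unlikely set
of neighbouring datasets, even on unbounded observation and parameter spaces.
Their proof rests on a chaining bound for likelihood ratios. We give a short,
self-contained proof that uses neither chaining nor tests. One recursion, due in
essence to Walker, controls both the numerator and the denominator of the
posterior, and Jensen's inequality accounts for the contamination. The assumptions
and $\delta$ are unchanged, $\epsilon$ is slightly smaller, and the exponent of
the failure probability is at least three times as large.
\end{abstract}

\section{Introduction}

Statistical results are routinely computed from records that their owners would
not wish to disclose. Differential privacy \citep{dwork2006} limits what a
released result can reveal about any one record. A randomised algorithm
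$\mathcal{A}$ is $(\epsilon,\delta)$-differentially private (DP) when
\[
 \PP(\mathcal{A}(\bX)\in S)\le e^{\epsilon}\,\PP(\mathcal{A}(\bZ)\in S)+\delta
\]
for all measurable $S$ and all datasets $\bX,\bZ$ that differ in one entry. The
algorithm studied here outputs a single draw from a posterior distribution.

\subsection{Related Literature}

Posterior sampling is private when one record has a bounded effect on the
log-likelihood \citep{wang2015,dimitrakakis2017}. This condition often forces the
data or the parameter into a bounded set. \citet{zhou2026} relax it, in the
R\'enyi formulation of privacy, to tail conditions on the single-record
log-likelihood ratio.

\citet{hu2024} instead contaminate the data as in \citet{huber1964} and work with
the random DP of \citet{hall2013}. Their main result, Theorem 4, is the subject of
this paper. Its proof bounds the numerator of the posterior by the uniform
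likelihood ratio inequality of \citet{wong1995}, which they reprove by truncation,
chaining, Bernstein's inequality and peeling. The denominator is bounded by a
lemma of \citet{shen2001}. They also sketch a route through the tests of
\citet{ghosal2017}, but it gives only a polynomially small failure probability.
We know of no other proof of their theorem.

A separate line of work obtains posterior contraction from the square root of the
integrated likelihood ratio. It begins with \citet{walker2004}, and rates were
derived by \citet{walker2007}, \citet{xing2008} and \citet{martin2012}. Our
treatment of the numerator is taken from these papers: the case $s=1/2$ of
Lemma~\ref{lem:moment} below is the calculation in Proposition 1 of
\citet{walker2007} and Section 4.2 of \citet{martin2012}. It is closely related to
the factorisation of Hellinger affinities over convex hulls, which goes back to
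Le Cam and Birg\'e \citep[see][Section 6]{kleijn2006}. The general contraction
theorems in this line use other prior neighbourhoods and constants, and we quote
none of them.

Two further ideas are borrowed. Controlling the denominator by a negative moment
is the idea behind the lemma of \citet{shen2001}. Viewing approximate DP as pure
DP after conditioning on likely events is standard \citep{bun2016,vadhan2017}.

\subsection{Motivations}

Chaining controls the \emph{supremum} of the likelihood ratio over distant
parameters. Privacy depends only on its \emph{integral} against the prior, which
is much easier to handle. Adding one observation multiplies this integral by the
likelihood ratio of a mixture, and the divergences that appear in the assumptions
are convex. Contamination is one more mixture, so the same convexity disposes of
it.

There is also a quantitative reason to avoid chaining. It demands a very small
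constant in the entropy condition, and \citet{hu2024} observe that their theorem
therefore applies only at very large sample sizes.

\subsection{Our contributions}

\begin{itemize}
\item We prove Theorem 4 of \citet{hu2024} from first principles. The ingredients
are known. Our contribution is to show that they give the entire theorem, with its
stated constants and uniformly in the contamination rate.
\item We obtain one explicit failure bound for all $n$, in place of two regimes,
and we use the entropy at one scale only. For the same contraction radius, the
entropy constant may be $0.18$ rather than about $2\times10^{-4}$.
\end{itemize}
Informally, Section~\ref{sec:dp} establishes the following.
\begin{result}
Let the model satisfy the assumptions of \citet{hu2024} at rate $\phi_n$, and let
the contamination rate be $p_n$. Except with probability exponentially small in
$n\phi_n^2$, the posteriors of two random neighbouring datasets satisfy the DP
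inequality, with $\delta$ exponentially small in $n\phi_n^2$ and
$\epsilon\le4T_n\psi_n/p_n$. Here $\psi_n\to0$ is a contraction radius and $T_n$
is a local Lipschitz constant of the likelihood relative to the contaminating
density.
\end{result}

\subsection{Organisation of the Paper}

Section~\ref{sec:prelim} fixes the setting and reduces privacy to two estimates.
Section~\ref{sec:main} contains the assumptions, the theorem and an outline of its
proof, and Section~\ref{sec:discussion} concludes. The complete proofs are in
Appendix~\ref{app:proofs}.

\section{Preliminaries}\label{sec:prelim}

We keep the setting of \citet{hu2024} and, where possible, their notation.

\subsection{Contaminated Data and Random Privacy}

The observation space $\cX$ and the parameter space $\Omega$ are convex subsets of
Euclidean spaces, possibly unbounded. The model consists of densities
$f_\theta(x)$, jointly continuous in $(x,\theta)$, and a prior $\pi_0$. Each record
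is replaced, with probability $p\in(0,1)$, by a draw from a continuous density $g$
of full support, that is, $g>0$ on $\cX$. A contaminated record thus has density
\[
 k_\theta=(1-p)f_\theta+pg .
\]
We suppress $p$ in the notation, and write $f_*$ and $k_*$ for the densities at
the true parameter $\theta^*$. The posterior under the likelihood $k_\theta$ is
denoted by $\pi_n(\cdot\mid\bX)$.

\begin{definition}[Random Differential Privacy]
Let $x_1,\dots,x_{n-1},x,z$ be independent with density $k_*$, and put
$\bX=(x_1,\dots,x_{n-1},x)$ and $\bZ=(x_1,\dots,x_{n-1},z)$. Posterior sampling is
$(\epsilon,\delta,\beta)$-\emph{random DP} if
\[
 \PP\bigl(\pi_n(S\mid\bX)\le e^{\epsilon}\pi_n(S\mid\bZ)+\delta
 \ \text{ for all Borel } S\subset\Omega\bigr)\ge1-\beta .
\]
\end{definition}
We shall exhibit a measurable event on which the inequalities hold, so no outer
measure is needed.

\subsection{Posterior Decomposition}

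Put $x_n=x$ and define
\[
 d(y;\theta)=\frac{k_\theta(y)}{k_*(y)},\qquad
 m_n(B,\bX)=\int_B\prod_{i=1}^n d(x_i;\theta)\,\pi_0(\dd\theta),
\]
so that $\pi_n(B\mid\bX)=m_n(B,\bX)/m_n(\Omega,\bX)$. The denominator is positive
because $g>0$, and almost surely finite because its mean is $1$.

\begin{proposition}\label{prop:decomp}
Let $A\subset\Omega$ be Borel. Suppose that $\pi_n(A^c\mid\bX)\le\delta$, that
$\pi_n(A^c\mid\bZ)\le\delta$, and that
$|\log d(x;\theta)-\log d(z;\theta)|\le\varepsilon$ for all $\theta\in A$. Then
every Borel set $S$ satisfies
\[
 \pi_n(S\mid\bX)\le e^{2\varepsilon}\pi_n(S\mid\bZ)+\delta .
\]
\end{proposition}

\begin{proof}
We may assume $\delta<1$. Let $u_{\bX}=m_n(S\cap A,\bX)/m_n(A,\bX)\le1$ and define
$u_{\bZ}$ likewise. On $A$, the integrands for $\bX$ and $\bZ$ are within a factor
$e^{\varepsilon}$ of each other, so $u_{\bX}\le e^{2\varepsilon}u_{\bZ}$. With
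$a=\pi_n(A^c\mid\bX)\le\delta$,
\[
 \pi_n(S\mid\bX)\le(1-a)u_{\bX}+a\le(1-\delta)u_{\bX}+\delta
 \le e^{2\varepsilon}(1-\delta)u_{\bZ}+\delta .
\]
Finally, $(1-\delta)u_{\bZ}\le\pi_n(A\mid\bZ)\,u_{\bZ}\le\pi_n(S\mid\bZ)$.
\end{proof}

\subsection{Hellinger Distance and Bracketing Entropy}

For non-negative integrable functions let $h^2(u,v)=\frac12\int(\sqrt u-\sqrt v)^2$.
When $u$ and $v$ are densities,
\begin{equation}\label{eq:hell}
 \int\sqrt{uv}=1-h^2(u,v),\qquad
 h^2(u,v)\le\tfrac12\|u-v\|_1\le\sqrt2\,h(u,v).
\end{equation}

\begin{definition}[Bracketing Entropy]
An $r$-\emph{bracket} is a set $\{u:L\le u\le U\}$, where $L,U$ are non-negative,
integrable and $h(L,U)\le r$. For $B\subset\Omega$, we write $H_{[]}(r,B)$ for the
logarithm of the least number of $r$-brackets covering $\{f_\theta:\theta\in B\}$.
\end{definition}
Two members of one $r$-bracket are at Hellinger distance at most $r$. This is the
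only property of brackets that we use.

\section{Main Results}\label{sec:main}

\subsection{Main Assumptions}

The following are Assumptions 1--5 of \citet{hu2024}, without some side conditions
that we do not need (Remark~\ref{rem:unused}). They involve constants
$c,c_1,c_3,c_4>0$ and $\alpha\in(0,1]$, Borel sets $\Omega_n\subset\Omega$, and a
positive sequence $\phi_n\downarrow0$ with $n\phi_n^2\to\infty$.

\begin{assumption}\label{as:entropy}
$\displaystyle\int_{\phi_n^2/2^{10}}^{\phi_n}H_{[]}^{1/2}(u,\Omega_n)\,\dd u
\le c\sqrt n\,\phi_n^2$.
\end{assumption}

\begin{assumption}\label{as:centre}
With $t_n=c_1\phi_n^2/8$, the set
\[
 S_n=\Bigl\{\theta:\frac1\alpha\int\bigl[(f_*/f_\theta)^\alpha-1\bigr]f_*\le t_n\Bigr\}
\]
has prior mass $\pi_0(S_n)\ge c_3e^{-2nt_n}$.
\end{assumption}

\begin{assumption}\label{as:tail}
$\pi_0(\Omega_n^c)\le c_4e^{-2c_1n\phi_n^2}$.
\end{assumption}

\begin{assumption}\label{as:ratio}
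The one-sided directional derivatives of $\theta\mapsto f_\theta(y)$ exist and are
bounded. Their supremum over unit directions, $\tilde\nabla f_\theta(y)$, satisfies
$\sup_y|\tilde\nabla f_\theta(y)|/g(y)<\infty$ for each $\theta$.
\end{assumption}

\begin{assumption}\label{as:ident}
$\inf\{h(f_\theta,f_*):\|\theta-\theta^*\|_2>\psi\}>0$ for each $\psi>0$.
\end{assumption}

Fix $p_0\in(0,1)$ and define
\begin{equation}\label{eq:An}
 M=\max\Bigl\{1,\ \tfrac12+\sqrt{c_1+5c^2}\Bigr\},\qquad
 A_n=\{\theta:h(k_\theta,k_*)\le M\phi_n\}.
\end{equation}
The proof of \citet{hu2024} takes $c_1=1/12$ and $c\approx2\times10^{-4}$. For
these values $M=1$, and $A_n$ is exactly their neighbourhood. The factor $M$ lets
us cover all other values of $c$ and $c_1$ at no extra cost.

Let $V_n\subset\Omega$ be the convex hull of the union of the sets $A_n$ over
$p\in(0,p_0]$.

\begin{proposition}\label{prop:radius}
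Under Assumption~\ref{as:ident}, $\sup_{\theta\in V_n}\|\theta-\theta^*\|_2\to0$.
Hence there is a sequence $\psi_n\to0$, the same for all $p\le p_0$, such that
\begin{equation}\label{eq:psi}
 \theta\in A_n\implies\|\theta-\theta^*\|_2\le\psi_n .
\end{equation}
\end{proposition}
Finitely many $\psi_n$ may be infinite, and no privacy claim is made for those $n$.

\subsection{DP under Bayesian Sampling}\label{sec:dp}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:entropy}--\ref{as:ident} hold and fix $p_0\in(0,1)$. There
are finite positive constants $T_n$, independent of the contamination rate, with
the following property. For every $n$, every rate $p=p_n\in(0,p_0]$ and every
$\psi_n$ satisfying \eqref{eq:psi} at that rate, posterior sampling is
$(2\varepsilon_n,\delta_n,\beta_n)$-random DP, where
\[
 \varepsilon_n=\frac{2(1-p_n)T_n\psi_n}{p_n},\qquad
 \delta_n=\frac4{c_3}\,e^{-c_1n\phi_n^2/2},\qquad
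 \beta_n=(4+\sqrt{c_4})\,e^{-3\alpha c_1n\phi_n^2/8}.
\]
Moreover, $T_n$ may be taken to be any finite positive upper bound for
\begin{equation}\label{eq:T}
 \sup_{y\in\cX}\ \sup_{\theta\in V_n}\frac{|\tilde\nabla f_\theta(y)|}{g(y)},
\end{equation}
whenever such a bound exists.
\end{theorem}

Theorem 4 of \citet{hu2024} asserts $(\epsilon_n,\delta_n,\beta_n')$-random DP for
$p_0\ge p_n\downarrow0$, with the same $\varepsilon_n$ and $\delta_n$, and with
\[
 \epsilon_n=\varepsilon_n+\log(\delta_n+e^{\varepsilon_n}),\qquad
 \beta_n'=\begin{cases}
 C_1e^{-c_5n\phi_n^2},& c_2n\phi_n^2\ge\log2,\\
 \bigl(C_2+C_3(\log\phi_n)^2\bigr)e^{-c_5n\phi_n^2},&\text{otherwise}.
 \end{cases}
\]
Here $c_2,C_1,C_2,C_3$ are positive constants and $c_5=\min\{c_1\alpha/8,c_2\}$.
Their $\psi_n$ is a null sequence bounding $\|\theta-\theta^*\|_2$ on
$\{h(k_\theta,k_*)\le\phi_n\}$, as ours does since $M\ge1$. We have
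$2\varepsilon_n\le\epsilon_n$ and $3\alpha c_1/8\ge3c_5$. Their theorem therefore
follows from Theorem~\ref{thm:main}, with $C_1=C_2=4+\sqrt{c_4}$ and arbitrary
$c_2,C_3>0$.

\begin{proof}[Sketch Proof]
We check the hypotheses of Proposition~\ref{prop:decomp} for $A=A_n$.
\begin{itemize}
\item Lemma~\ref{lem:moment} bounds any moment of $m_n(B,\bX)$ by the $n$th power
of a quantity involving one observation.
\item Lemma~\ref{lem:two} applies this with exponent $1/2$ to $m_n(A_n^c,\bX)$ and
with exponent $-\alpha$ to $m_n(\Omega,\bX)$. Markov's inequality then gives
$\delta_n$.
\item Lemma~\ref{lem:ratio} obtains $\varepsilon_n$ from $k_\theta\ge pg$.
\end{itemize}
The details are in Appendix~\ref{app:proofs}.
\end{proof}

Suppose that $|\tilde\nabla f_\theta(y)|/g(y)$ is bounded over all $y$ and all
$\theta$ near $\theta^*$. By Proposition~\ref{prop:radius}, $T_n$ can then be taken
constant for large $n$. Any choice of $p_n\to0$ with $\psi_n/p_n\to0$ now sends
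$\varepsilon_n$, $\delta_n$ and $\beta_n$ to zero, which is the asymptotic privacy
conclusion of \citet{hu2024}.

\subsection{Remarks on Assumptions}

\begin{remark}
Assumption~\ref{as:ratio} bounds $|\tilde\nabla f_\theta|/g$ for each $\theta$
separately. In the proof of their Lemma 14, \citet{hu2024} treat this bound as
uniform on compact sets of parameters, and they take $T_n$ to be a supremum of the
form \eqref{eq:T}. Pointwise boundedness does not imply uniform boundedness in
general. Theorem~\ref{thm:main} covers both readings. It holds under the
assumption as written, and it gives the constant \eqref{eq:T} whenever that is
finite. Only the claim that $T_n$ stays bounded relies on local uniformity.
\end{remark}

\begin{remark}\label{rem:unused}
\citet{hu2024} also require the sets $\Omega_n$ to increase to $\Omega$, and
$nt_n/\log n$ to exceed a certain constant. Neither condition is used here. Of
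Assumption~\ref{as:entropy} we need only the consequence
$H_{[]}(\phi_n/2,\Omega_n)\le5c^2n\phi_n^2$.
\end{remark}

\begin{remark}
When $c_1=1/12$, we have $M=1$ for every $c\le30^{-1/2}\approx0.18$. This is more
than $800$ times the value of $c$ allowed by the chaining argument.
\end{remark}

\section{Discussion}\label{sec:discussion}

The privacy of contaminated posterior sampling comes down to two facts. The
posterior concentrates near $\theta^*$, and in that region the floor $pg$ prevents
any record from having much influence. The first fact needs only two moments of
the integrated likelihood ratio. It makes no use of the finite dimension of
$\Omega$, which enters through the radius $\psi_n$ and the constant $T_n$.

The scope of the guarantee is that of \citet{hu2024}. It concerns exact posterior
draws and neighbouring datasets generated from the model, and it is not a
worst-case guarantee over all datasets. Their separate result on the convergence
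of the Fisher information is a direct application of dominated convergence, and we
have nothing to add to it.

\appendix
\section{Proofs for Section~\ref{sec:main}}\label{app:proofs}

Fix $n$ and $p\in(0,p_0]$. Write $m_n(B)=m_n(B,\bX)$ and
$\lambda=c_1n\phi_n^2=8nt_n$. For a probability measure $\nu$ on $\Omega$, let
$k_\nu=\int k_\theta\,\nu(\dd\theta)$.

\begin{lemma}\label{lem:moment}
Let $s\in\mathbb{R}$ and $\pi_0(B)>0$. If $\int(k_\nu/k_*)^sk_*\le\gamma$ for every
probability measure $\nu$ on $B$, then $\EE\,m_n(B)^s\le\pi_0(B)^s\gamma^n$.
\end{lemma}

\begin{proof}
Let $m_i$ be the integral $m_n(B)$ formed from the first $i$ observations only.
Then $m_0=\pi_0(B)$, and $0<m_i<\infty$ almost surely. We have
$m_i=m_{i-1}\,k_\nu(x_i)/k_*(x_i)$, where $\nu$ is the posterior given
$x_1,\dots,x_{i-1}$, conditioned on $B$. Hence
$\EE[m_i^s\mid x_1,\dots,x_{i-1}]\le\gamma\,m_{i-1}^s$. Take expectations and
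iterate.
\end{proof}

The hypothesis of this lemma is checked by convexity. For any $\vartheta\in\Omega$,
the pair $(k_\vartheta,k_\nu)$ is an average of the pairs $(f_\vartheta,f_\theta)$,
with weights $(1-p)\nu(\dd\theta)$, and the pair $(g,g)$, with weight $p$. So if
$\nu$ is carried by $B$ and $\Phi:[0,\infty)^2\to[0,\infty]$ is convex and lower
semicontinuous, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
 \int\Phi(k_\vartheta,k_\nu)\le
 (1-p)\sup_{\theta\in B}\int\Phi(f_\vartheta,f_\theta)+p\int\Phi(g,g).
\end{equation}
We use this with $\Phi(a,b)=\frac12(\sqrt a-\sqrt b)^2$ and with
$\Phi(a,b)=a^{1+\alpha}b^{-\alpha}$. The latter is the perspective of the convex
function $a^{1+\alpha}$, with $\Phi(0,0)=0$ and $\Phi(a,0)=\infty$ for $a>0$.

\begin{lemma}\label{lem:two}
Under Assumptions \ref{as:entropy}--\ref{as:tail},
\[
 \EE\,m_n(\Omega)^{-\alpha}\le c_3^{-\alpha}e^{3\alpha\lambda/8},\qquad
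 \EE\,m_n(A_n^c)^{1/2}\le(1+\sqrt{c_4})\,e^{-\lambda}.
\]
\end{lemma}

\begin{proof}
\emph{Denominator.} For $\theta\in S_n$ we have
$\int f_*^{1+\alpha}f_\theta^{-\alpha}\le1+\alpha t_n$. By \eqref{eq:jensen} with
$\vartheta=\theta^*$, every $\nu$ on $S_n$ satisfies
$\int(k_\nu/k_*)^{-\alpha}k_*\le1+\alpha t_n$. Lemma~\ref{lem:moment} and
Assumption~\ref{as:centre} give
\[
 \EE\,m_n(\Omega)^{-\alpha}\le\EE\,m_n(S_n)^{-\alpha}
 \le\pi_0(S_n)^{-\alpha}(1+\alpha t_n)^n\le c_3^{-\alpha}e^{3\alpha nt_n}.
\]

\emph{Numerator.} We may assume $\phi_n<1$, since otherwise $A_n^c$ is empty. The
entropy is non-increasing in $u$, and the interval $[\phi_n^2/2^{10},\phi_n/2]$ has
length at least $\phi_n/\sqrt5$. Assumption~\ref{as:entropy} therefore gives
$H_{[]}(\phi_n/2,\Omega_n)\le5c^2n\phi_n^2$. Take $N\le e^{5c^2n\phi_n^2}$ brackets
of size $\phi_n/2$ covering $\{f_\theta:\theta\in\Omega_n\}$, and let $B_j$ be the
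set of $\theta\in A_n^c$ for which $f_\theta$ lies in the $j$th bracket. These sets
are Borel, by continuity in $\theta$. Together with $\Omega_n^c$ they cover
$A_n^c$, so
\begin{equation}\label{eq:split}
 m_n(A_n^c)^{1/2}\le m_n(\Omega_n^c)^{1/2}+\sum_{j=1}^N m_n(B_j)^{1/2}.
\end{equation}
Sets of prior mass zero contribute nothing. By Lemma~\ref{lem:moment} with $s=1/2$
and $\gamma=1$, and by Assumption~\ref{as:tail}, the first term has mean at most
$\sqrt{c_4}\,e^{-\lambda}$.

Now let $\vartheta\in B_j$ and let $\nu$ be carried by $B_j$. By \eqref{eq:jensen},
$h(k_\vartheta,k_\nu)\le\phi_n/2$. Since $h(k_\vartheta,k_*)>M\phi_n$, the triangle
inequality gives $h(k_\nu,k_*)\ge(M-\frac12)\phi_n$. By \eqref{eq:hell} and
\eqref{eq:An},
\[
 \int\sqrt{k_\nu k_*}\le1-(M-\tfrac12)^2\phi_n^2\le e^{-(c_1+5c^2)\phi_n^2}.
\]
By Lemma~\ref{lem:moment}, the sum in \eqref{eq:split} has mean at most
$Ne^{-(c_1+5c^2)n\phi_n^2}\le e^{-\lambda}$.
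\end{proof}

\begin{lemma}\label{lem:ratio}
Under Assumption~\ref{as:ratio}, there are $T_n\in(0,\infty)$ and a Borel set
$G_n\subset\cX$, both independent of $p$, such that
$\int_{G_n^c}k_*\le\frac12e^{-\lambda}$ and
\[
 |\log d(y;\theta)|\le\varepsilon_n/2\qquad\text{for all }y\in G_n,\ \theta\in A_n .
\]
If \eqref{eq:T} is finite, any positive upper bound for it serves as $T_n$, with
$G_n=\cX$.
\end{lemma}

\begin{proof}
For $T>0$ consider the closed set
\[
 G(T)=\bigl\{y:|f_\theta(y)-f_*(y)|\le T\,g(y)\,\|\theta-\theta^*\|_2
 \text{ for all }\theta\in V_n\bigr\}.
\]
Apply the mean value inequality for one-sided derivatives along the segment from
$\theta^*$ to $\theta$, once in each direction. It shows that $y\in G(T)$ as soon as
$T\ge\sup_{\theta\in V_n}|\tilde\nabla f_\theta(y)|/g(y)$. This supremum is finite
for each $y$, so $G(T)\uparrow\cX$ as $T\to\infty$, and $G(T)=\cX$ if $T$ is at
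least \eqref{eq:T}. Choose $T_n$ so that $G_n=G(T_n)$ satisfies
$\int_{G_n^c}(f_*+g)\le\frac12e^{-\lambda}$, and note that $k_*\le f_*+g$.

Let $y\in G_n$ and $\theta\in A_n$. Both $k_\theta(y)$ and $k_*(y)$ are at least
$pg(y)$, so by \eqref{eq:psi},
\[
 |\log d(y;\theta)|\le\frac{|k_\theta(y)-k_*(y)|}{pg(y)}
 \le\frac{1-p}{p}\,T_n\psi_n=\frac{\varepsilon_n}{2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof for Theorem~\ref{thm:main}]
Lemma~\ref{lem:two} and Markov's inequality give
\[
 \PP\bigl(m_n(A_n^c)>4e^{-5\lambda/4}\bigr)\le\tfrac12(1+\sqrt{c_4})\,e^{-3\lambda/8},
 \qquad
 \PP\bigl(m_n(\Omega)<c_3e^{-3\lambda/4}\bigr)\le e^{-3\alpha\lambda/8}.
\]
Outside these two events, $\pi_n(A_n^c\mid\bX)\le(4/c_3)e^{-\lambda/2}=\delta_n$.
Also $\PP(x\notin G_n)\le\frac12e^{-\lambda}$. As $\alpha\le1$, the three
probabilities sum to at most $\beta_n/2$. The same bound holds for $\bZ$ and $z$,
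because $\bZ$ has the law of $\bX$.

With probability at least $1-\beta_n$, therefore, both posteriors give $A_n^c$ mass
at most $\delta_n$, and $x,z\in G_n$. On this event Lemma~\ref{lem:ratio} gives
$|\log d(x;\theta)-\log d(z;\theta)|\le\varepsilon_n$ for all $\theta\in A_n$, and
Proposition~\ref{prop:decomp} completes the proof.
\end{proof}

\begin{proof}[Proof for Proposition~\ref{prop:radius}]
Since $k_\theta-k_*=(1-p)(f_\theta-f_*)$, the inequalities in \eqref{eq:hell} show
that every $\theta\in A_n$ satisfies
\[
 h^2(f_\theta,f_*)\le\frac{\|k_\theta-k_*\|_1}{2(1-p)}\le\frac{\sqrt2\,M\phi_n}{1-p_0}.
\]
The right-hand side is independent of $p$ and tends to zero. Given $\psi>0$,
Assumption~\ref{as:ident} thus places all the sets $A_n$, for $n$ large, in the
closed Euclidean ball of radius $\psi$ about $\theta^*$. This ball is convex, so it
contains $V_n$ as well.
\end{proof}

\end{document}
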